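# The exact order of the proportion of balanced forests in a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each fixed k, we determine up to constant factors the probability that a uniform k-component spanning forest of a rectangular grid is balanced. We do the same for the probability that a uniform spanning tree can be cut into k equal pieces. On a square grid with N vertices the answers are Θ(N^{−2(k−1)}) and Θ(N^{−3(k−1)/8}). The previous lower bounds were N^{−4(k−1)} and N^{−2(k−1)}.

## 1. Introduction

Let $G$ be the grid with $m$ columns and $n\le m$ rows, with vertex set $V$ and $N=mn$. A *$k$-forest* is a spanning forest with $k$ components. It is *balanced* if the components have equal size. The components of a uniform $k$-forest follow the spanning tree distribution used in redistricting. A spanning tree is *$k$-splittable* if it contains a balanced $k$-forest.

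**Previous results.** Charikar, Liu, Liu and Vuong [CLLV] conjectured that, for fixed $k$, an inverse-polynomial fraction of $k$-forests is balanced. Cannon, Pegden and Tucker-Foltz [CPT] proved this. For $k\mid m$ and an absolute constant $\beta$, they showed
$$\Pr(\text{balanced})\ge \beta^{-k^2}(m^3n^5)^{-(k-1)},\qquad \Pr(k\text{-splittable})\ge \beta^{-k^2}(mn^3)^{-(k-1)} .$$
They deduced an exact sampler with expected time $O(N^{3k-2}\log N)$.

To my knowledge these are still the best bounds. Cannon, Pankow, Pegden and Tucker-Foltz [CPPT] carry out one splitting attempt for $k=2$ in linear time, and note that its success probability remains unknown. Gallagher and Tapp [GT] compute that probability when $n=2$. Kassel, Kenyon and Wu [KKW] compute the first two moments of the component sizes when $k=2$.

**New results.** A $k$-forest has *type* $s=(s_1,\dots,s_k)$ if its component sizes are $s_1,\dots,s_k$ in some order.

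**Theorem 1.** *For each $k\ge2$ there are constants $c_k,C_k>0$ such that the following hold for all $m\ge n\ge1$ and all integers $s_1,\dots,s_k\ge N/(2k)$ with sum $N$.*

*(a) The probability that a uniform $k$-forest has type $s$ lies between $c_k(mn^3)^{-(k-1)}$ and $C_k(mn^3)^{-(k-1)}$.*

*(b) The probability that a uniform spanning tree contains a forest of type $s$ lies between $c_k\,n^{-3(k-1)/4}$ and $C_k\,n^{-3(k-1)/4}$.*

*There is an absolute constant $A$ such that both lower bounds hold with $c_k=e^{-Ak^2}$ whenever $n\ge k^A$.*

The balanced case is $s_i=N/k$, and it needs only $k\mid N$. Both exponents of [CPT] are improved, and the upper bounds show that the new exponents are optimal for every aspect ratio. I do not claim that the dependence of the constants on $k$ is optimal.

**Corollary 2.** *For fixed $k$ dividing $N$, an exactly uniform balanced $k$-forest can be sampled in expected time $O(n^{k-1}N\log N)$, which is $O(N^{(k+1)/2}\log N)$.*

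**Method.** The main step is a bound on the characteristic function of the component sizes (Theorem 7). For each frequency we reveal the forest outside many small boxes placed between two components. The boxes become independent, and each causes some cancellation. Fourier inversion then gives the upper bounds.

The same estimate shows that the area to the left of a top-to-bottom interface is equidistributed modulo $n$. Translating the interface by one column changes this area by exactly $n$, and this gives the lower bounds.

Using conditional independence to bound a characteristic function goes back at least to Dobrushin and Tirozzi [DT]. Placing dual paths in disjoint rectangles is taken from [CPT]. Lemma 4 follows a multiscale argument of Schramm [Sch], and the summation in Lemma 9 is in the spirit of [BM].

## 2. Preliminaries

Distances and diameters are in the sup norm, and $B(z,r)=\{x\in V:|x-z|\le r\}$. Constants $c,C>0$ depend only on $k$ and may change from line to line.

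Write $\tau(H)$ for the number of spanning trees of $H$, and $\tau=\tau(G)$. Let $T$ be a uniform spanning tree of $G$, and $T[x,y]$ its path from $x$ to $y$. For a forest $F$ and $X\subseteq V$, let $F[X]$ be the union of $X$ and all paths of $F$ between vertices of $X$.

A forest is *rooted at* $R\subseteq V$ if it is spanning and each component contains exactly one vertex of $R$. The *branch* of a vertex is its path to $R$.

### Known facts

**(K1) Wilson's algorithm** [Wi]. A uniform forest rooted at $R$ is generated by loop-erased random walks, started in any order and stopped on the part already built. Given the branches of any set of vertices, the rest is a uniform forest rooted at the union of $R$ and those branches.

**(K2) Beurling's estimate** [LL, §6.8]. Let $1\le a\le b$. Suppose $U$ is connected, has diameter at least $b$, and is within distance $a$ of $x$. Then the walk from $x$ hits $U$ before leaving $B(x,b)$ with probability at least $1-C\sqrt{a/b}$.

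This passes from $\mathbb Z^2$ to $G$. Indeed, folding $\mathbb Z^2$ onto $V$ by reflections in half-integer lines fixes $V$, does not increase distances, and maps simple random walk to a lazy simple random walk on $G$.

**(K3) Duality and monotonicity** [LP, Chapters 4 and 10]. The dual $G^*$ is the $(m+1)\times(n+1)$ grid with its boundary identified to one vertex. The edges dual to those outside $T$ form a uniform spanning tree $T^*$ of $G^*$. Minimal edge cuts are dual to simple cycles.

In any graph, condition the uniform spanning tree on all edges outside a connected subgraph $\Lambda$. An increasing event in $\Lambda$ is then no more likely than it is for the uniform spanning tree of $\Lambda$.

The next two facts are needed only for Theorem 1(b).

**(K4)** Let $f,f'\in\mathbb Z^2$ be adjacent, and let a finite set $D$ contain all points within distance $d$ of $f$. Run independent walks from $f$ and $f'$ until they leave $D$. The second walk avoids the loop-erasure of the first inside $D$ with probability $O(d^{-3/4})$.

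Indeed, by [BM, Corollary 3.4, Theorem 3.9 and (1.6)], this probability is $O(l^{-2}\,\mathbb E M_l)$. Here $l=\lfloor d/5\rfloor$, and $M_l$ is the length of loop-erased walk in a disc of radius $l$. Lawler's estimate [La] gives $\mathbb EM_l\asymp l^{5/4}$; see also the opening note of [BM2].

**(K5)** [BLV, Theorem 1.2]. Loop-erased walk between two boundary edges of a simply connected lattice domain uses a given edge with probability $(c_0+o(1))\,r^{-3/4}\sin^3(\pi\theta)$ as $r\to\infty$, where $c_0>0$. Here $r$ is the conformal radius seen from that edge, and $\theta$ is the harmonic measure of a boundary arc between the endpoints. The estimate is uniform for $\theta$ bounded away from $0$ and $1$.

### Four lemmas

Call a set *$(J,d)$-small* if it is a union of at most $J$ sets of diameter at most $d$. A *chain* is a sequence of vertices with consecutive distances at most $1$. Projecting onto the axes shows that
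$$\text{a $(J,d)$-small chain has diameter less than } J(d+1). \tag{1}$$
Fix $C_0\ge2$ so that the probability in (K2) is at least $1/2$ when $b=C_0a$.

**Lemma 3.** *Let $a\ge1$ and let $J\ge1$ be an integer.*

*(a) Let $U\subseteq V$ be nonempty, and either connected or with all components of diameter at least $C_0a$. Run a walk until it hits $U$. With probability at least $1-2^{-J}$, the visited vertices within distance $a$ of $U$ form a $(J,2C_0a)$-small set. In particular, they contain a chain of diameter at least $d$ with probability at most $Ce^{-cd/a}$.*

*(b) Fix $x,x',y,y'\in V$. With probability at least $1-2^{1-J}$, either $T[x,x']$ meets $T[y,y']$, or the vertices of $T[y,y']$ within distance $a$ of $T[x,x']$ form a $(2J,2C_0a)$-small set.*

*Proof.* (a) If $U$ has diameter less than $C_0a$, one set suffices. Otherwise, start a round when the walk is at a vertex $x$ within distance $a$ of $U$, and end the round when the walk leaves $B(x,C_0a)$. Each round is the last with conditional probability at least $1/2$. The final assertion follows from (1).

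(b) Condition on $U=T[x,x']$. If $T[y,y']$ avoids $U$, it lies in the union of the paths from $y$ and $y'$ to $U$. Apply (K1) and (a) to each of these paths. ∎

**Lemma 4.** *Let $\rho\ge1$. Suppose every component of $G[R]$ has diameter at least $r$, and every vertex of $B=B(z,r)$ is within distance $\rho$ of $R$. With probability at least $1-Ce^{-cr/\rho}$, the uniform forest rooted at $R$ has no path in $B\setminus R$ of diameter at least $r/4$.*

*Proof.* We may assume $r\ge C_0\rho$. Put $\rho_i=2^{-i}\rho$. For $i\ge1$ choose $Y_i\subseteq B$ with $|Y_i|\le C(r/\rho_i)^2$, so that every vertex of $B$ is within distance $\rho_i$ of $Y_i$. Stop at the first $i$ with $\rho_i<1$, for which $Y_i=B$. Let $R_i$ be the union of $R$ and the branches of $Y_1\cup\dots\cup Y_i$, with $R_0=R$.

Put $d_i=2^{-i/2}r/40$, and let $y\in Y_{i+1}$. By Lemma 3(a), the path from $y$ to $R_i$ has a subpath in $B$ of diameter at least $d_i$ with probability at most $C\exp(-c2^{i/2}r/\rho)$. The sum of these bounds over all $i$ and $y$ is at most $Ce^{-cr/\rho}$.

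Suppose none of these events occurs. A path in $B\setminus R$ directed towards $R$ is a concatenation of at most one subpath from each level $i$. Its diameter is therefore less than $\sum_i d_i<r/8$. Every path of the forest that avoids $R$ is a union of two directed paths with a common endpoint. ∎

**Lemma 5.** *Colour the vertices of $R$. In the uniform forest rooted at $R$, let $\sigma(x)$ be the colour of the root of $x$. For any real numbers $t_i$ and any vertices $x,y$, we have $\operatorname{Cov}(t_{\sigma(x)},t_{\sigma(y)})\ge0$.*

*Proof.* Put $p_{ij}=\Pr(\sigma(x)=i,\sigma(y)=j)-\Pr(\sigma(x)=i)\Pr(\sigma(y)=j)$. Run Wilson's algorithm from $x$ and then from $y$. For $i\ne j$, the joint event requires two independent walks to first hit $R$ in colours $i$ and $j$. Hence $p_{ij}\le0$. All row and column sums of $p$ vanish, so the covariance equals $-\frac12\sum_{i,j}p_{ij}(t_i-t_j)^2\ge0$. ∎

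**Lemma 6.** *Let $n\ge2$ and $x\notin R$. By changing only edges in $B(x,1)$, any forest rooted at $R$ can be turned into one in which $x$ is a leaf. Only proper descendants of $x$ change their branches. This map is at most $2^{12}$-to-one.*

*Proof.* Delete the edges from $x$ to its children. The ring $B(x,1)\setminus\{x\}$ is connected, meets each rootless component, and contains the parent of $x$. While a rootless component remains, add a ring edge joining a rootless component to a rooted one. The ball $B(x,1)$ has at most 12 edges. ∎

## 3. Reduction to a counting estimate

Let $\kappa(F)$ be the number of spanning trees containing $F$. For $\varepsilon\in\{0,1\}$ put
$$\Phi_\varepsilon(s)=\frac1\tau\sum_{F\text{ of type }s}\kappa(F)^\varepsilon .$$
We will prove that
$$c\,n^{(5\varepsilon/4-2)(k-1)}\le \Phi_\varepsilon(s)\le C\,n^{(5\varepsilon/4-2)(k-1)}, \tag{2}$$
with $c=e^{-O(k^2)}$ when $n\ge k^A$. We first check that this implies Theorem 1.

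For (a), we show that the number of $k$-forests lies between $cN^{k-1}\tau$ and $N^{k-1}\tau$. The upper bound holds because every $k$-forest arises by deleting $k-1$ edges from a spanning tree. The lower bound is clear if $n=1$ or $N$ is bounded. Otherwise there are at least $cN^{k-1}$ sets of $k-1$ vertices at mutual distances at least $3$. For each such set, Lemma 6 gives at least $c\tau$ spanning trees in which all its vertices are leaves. Detaching these leaves gives at least $c\tau$ distinct $k$-forests.

For (b), note that $\Phi_1(s)$ is the expected number of forests of type $s$ in $T$. Root $T$ anywhere. The subtree below a deleted edge is a union of components, so it has one of at most $2^k$ sizes, each at least $N/(2k)$. Distinct such subtrees of equal size are disjoint. Thus $T$ contains at most $(2k2^k)^{k-1}=e^{O(k^2)}$ forests of type $s$, and (b) follows from (2).

The last argument also gives $\Phi_0\le\Phi_1\le C$. This proves the upper bound in (2) when $n$ is bounded.

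## 4. Marked forests

In Sections 4–6, $n$ is larger than a constant depending on $k$.

Let $\lambda\ge1$. A *$\lambda$-marking* is a list $u=(u_i,u_i')_{i\le k}$ of distinct vertices with the following two properties.

- $|u_i-u_i'|\ge n/(8k)$ for every $i$.
- The *link graph* on $\{1,\dots,k\}$ is connected. It joins $i$ and $j$ when some vertex of $\{u_i,u_i'\}$ is within distance $\lambda n$ of some vertex of $\{u_j,u_j'\}$.

Let $K_i$ be the interval of columns spanned by $u_i$ and $u_i'$, and put $\omega(u)=\max_{i\ne j}|K_i\cap K_j|$.

Let $\mathcal F_u$ be the set of $k$-forests with components $V_1,\dots,V_k$ such that $u_i,u_i'\in V_i$. The vertices of $V_i$ have *colour* $\sigma(x)=i$. Define two measures on $\mathcal F_u$ by
$$\mu_\varepsilon(F)=\frac1\tau\left(\frac{\kappa(F)}{n^{5(k-1)/4}}\right)^{\varepsilon},\qquad \varepsilon\in\{0,1\}.$$
For $t\in[-\pi,\pi]^k$ with $t_k=0$, write $|t|=\max_i|t_i|$ and
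$$\hat\mu_\varepsilon(t)=\sum_{F\in\mathcal F_u}\mu_\varepsilon(F)\exp\Big(\mathrm i\sum_{x\in V}t_{\sigma(x)}\Big).$$

**Theorem 7.** *For every $\lambda$-marking $u$ and every $\varepsilon\in\{0,1\}$,*
$$\mu_\varepsilon(\mathcal F_u)\le C\lambda^Ce^{-c\,\omega(u)/n}, \tag{3}$$
$$|\hat\mu_\varepsilon(t)|\le C\lambda^C\exp\big(-c\,(n^2|t|)^{1/100}\big). \tag{4}$$

Let $X\subseteq V$ contain the marked vertices. The *skeleton* of $F\in\mathcal F_u$ is $S=F[X]$. It has one component $S_i$ of each colour, and each $S_i$ has diameter at least $n/(8k)$. If $F$ is uniform in $\mathcal F_u$, then given $S$ the remaining edges form a uniform forest rooted at $V(S)$.

The next lemma transfers estimates from the uniform spanning tree to skeletons.

**Lemma 8.** *For every family $\mathcal S$ of skeletons,*
$$\mu_0\{F:F[X]\in\mathcal S\}\le (C\lambda|X|)^{k-1}\Pr(T\text{ contains a member of }\mathcal S).$$

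*Proof.* We first show that the effective resistance between $S_i$ and $S_j$ is at most $C\lambda$ when $i$ and $j$ are linked.

Take a path in $S_i$ of diameter $\lceil n/(8k)\rceil$, starting at the marked vertex that gives the link. It lies in an $n\times n$ subgrid. It meets at least $n/(8k)$ parallel lines of that subgrid, either rows or columns. Divide a unit mass equally among vertices of the path, one in each such line. Spread the mass uniformly along these lines, and then along the perpendicular lines. This is a unit flow from $S_i$ to the uniform distribution on the subgrid, with at most $C/n$ on each edge.

Do the same for $S_j$, and connect the two uniform distributions by horizontal translation. The total flow is at most $C/n$ on each of at most $C\lambda n^2$ edges. Thomson's principle gives the resistance bound.

The number of spanning trees containing $S$ is $\tau(G/S)$. The number of forests with skeleton $S$ is the number of spanning trees after the $k$ contracted vertices of $G/S$ are identified. Identifying two vertices multiplies the number of spanning trees by the effective resistance between them. Make the identifications along a spanning tree of the link graph. By Rayleigh monotonicity,
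$$\mu_0\{F:F[X]=S\}\le(C\lambda)^{k-1}\Pr(S\subseteq T).$$

Finally, a tree $T$ contains at most $(2|X|)^{k-1}$ skeletons. The vertices of $X$ and the branch points divide $T[X]$ into at most $2|X|$ arcs. A skeleton in $T$ is determined by the partition of $X$ that it induces, and this partition arises by cutting $k-1$ arcs. Summing over $S\in\mathcal S$ proves the lemma. ∎

The next lemma is needed only for $\varepsilon=1$.

**Lemma 9.** *We have $\tau^{-1}\sum_{F\in\mathcal F_u}\kappa(F)^2\le C\lambda^Cn^{5(k-1)/2}$. Hence, by Cauchy–Schwarz, $\mu_1(\mathcal E)\le C\lambda^C\mu_0(\mathcal E)^{1/2}$ for every $\mathcal E\subseteq\mathcal F_u$.*

*Proof.* **Crossings.** Let $\Lambda$ be the box of radius $d$ about a fixed endpoint of an edge $e$. We use only boxes that avoid the boundary $\partial G$. Say that $e$ has a *primal $d$-crossing* if $T\cap\Lambda$ contains a path through $e$ with both ends on the boundary of $\Lambda$. Define a *dual $d$-crossing* in the same way, using $T^*$ and $e^*$.

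In the uniform spanning tree of $\Lambda$, a primal crossing separates the dual branches of the two squares adjacent to $e$. By (K1) and (K4), it has probability $O(d^{-3/4})$. By (K3), the same bound holds for $T$, conditionally on all edges outside $\Lambda$. The same argument applies to dual crossings.

**Armed tuples.** Measure distances between edges by their midpoints. For an edge $e$ in a tuple of edges, let $d_e\le n$ be its distance to the union of $\partial G$ and the entries different from $e$. Call the tuple *armed* if each entry with $d_e\ge40k$ has a primal or dual $\lfloor d_e/(40k)\rfloor$-crossing.

Let $W_j$ be the set of edges within distance $(\lambda+j)n$ of a marked vertex. Let $Z_{p,j}$ count the armed $p$-tuples in $W_j$. A concatenation of armed tuples is armed, so $Z_{p,j}^2\le Z_{2p,j}$. We claim that, for $p\le4k$,
$$\mathbb EZ_{p,j}\le C\big((\lambda+j)n^{5/4}\big)^p. \tag{5}$$

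It suffices to count tuples with distinct entries. Put
$$\psi(e)=(1+\operatorname{dist}(e,\partial G))^{-3/4},\qquad \Psi(e,f)=(1+|e-f|)^{-3/4}\,\mathbf 1_{|e-f|\le n}.$$
The crossing events of different entries involve disjoint sets of edges. So a given tuple is armed with probability at most
$$C\prod_e\Big(\psi(e)+\sum_{f\ne e}\Psi(e,f)\Big),$$
where $e$ and $f$ range over its entries.

View $\Psi$ as a symmetric matrix indexed by $W_j$. Its row sums, and hence its norm, are at most $Cn^{5/4}$. Direct summation also gives
$$\sum_{e\in W_j}\psi(e)\le C(\lambda+j)n^{5/4},\qquad \operatorname{tr}\Psi^2\le C(\lambda+j)n^{5/2}.$$

Expand the product. In each term, every entry points either to the boundary or to another entry. Successively sum out the entries to which nothing points. Each gives a factor at most $C(\lambda+j)n^{5/4}$. What remains is a union of disjoint cycles, and a cycle of length $q\ge2$ gives
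$$\operatorname{tr}\Psi^q\le\|\Psi\|^{q-2}\operatorname{tr}\Psi^2\le C(\lambda+j)n^{5q/4}.$$
This proves (5).

**Localisation.** The *cut* of $e\in T$ is the set of edges of $G$ joining the two components of $T-e$. It is dual to a cycle made of $e^*$ and edges of $T^*$. Call $e$ *relevant* if $T-e$ separates two marked vertices at distance at most $\lambda n$. The cut of a relevant edge meets $W_0$. Let $j_*$ be the least $j\ge1$ such that $W_j$ contains the cuts of all relevant edges.

Suppose $j_*>j$, with $j$ large. Then some such cut has an edge in $W_0$ and an edge outside $W_j$. Remove $e^*$ and the outer face from its dual cycle. What remains contains a path of $T^*$ of diameter at least $jn/3$, starting within distance $(\lambda+j)n+1$ of a marked vertex.

Apply Lemma 4 to the dual grid rooted at its boundary, with $\rho=n$ and $r=jn/3$. Use at most $C\lambda$ centres, chosen so that every possible starting point is within distance $r/10$ of one of them. This gives $\Pr(j_*>j)\le C\lambda e^{-cj}$.

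**Counting.** The sum $\sum_F\kappa(F)^2$ counts triples $(F,E,E')$, where $E$ and $E'$ are sets of $k-1$ edges that each complete $F$ to a spanning tree. The triple is determined by $T=F\cup E$ together with the $(2k-2)$-tuple listing $E$ and $E'$.

Every $e\in E$ is relevant, since the link graph is connected. Every edge of $E'$ lies in the cut of some $e\in E$. So the tuple lies in $W_{j_*}$.

The tuple is also armed. For $e\in E$, both components of $T-e$ have diameter at least $n/(8k)$, which gives a primal crossing. For $f\in E'\setminus E$, take $e\in E$ whose cut contains $f$. The dual cycle passes through $f^*$, and its only edge not in $T^*$ is $e^*$, which lies outside the box about $f^*$. This gives a dual crossing.

Therefore
$$\frac1\tau\sum_F\kappa(F)^2\le\mathbb EZ_{2k-2,j_*}\le\sum_{j\ge1}\big(\mathbb EZ_{4k-4,j}\big)^{1/2}\Pr(j_*=j)^{1/2}\le C\lambda^Cn^{5(k-1)/2}.\qquad∎$$

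**Proof of (3).** Choose $i\ne j$ with $|K_i\cap K_j|=\omega(u)$. In each of these columns, $T[u_j,u_j']$ has a vertex within distance $n$ of $T[u_i,u_i']$. By Lemma 3(b) with $a=n$, the two paths are disjoint with probability at most $Ce^{-c\omega(u)/n}$. Lemma 8, with $X$ the set of marked vertices, now gives (3) for $\varepsilon=0$. Lemma 9 gives it for $\varepsilon=1$. ∎

## 5. Proof of the Fourier bound (4)

Put
$$L=(n^2|t|)^{1/100},\qquad r=\max\big(\tfrac13|t|^{-1/2},\,L^7\big),\qquad \rho=r/L,\qquad w=r/L^6 .$$
By (3), we may assume that $L$ exceeds any given constant. Since $n|t|^{1/2}=L^{50}$ and $|t|\le\pi$, we have
$$\tfrac12L^{43}\le n/r\le3L^{50},\qquad w\ge L .$$

### Step 1: choosing a window

View the $t_i$ as points of $\mathbb R/2\pi\mathbb Z$. The link graph is connected and $t_k=0$, so there are linked colours $\alpha,\alpha'$ whose phases are at distance at least $|t|/k$. Call a colour *light* if it can be reached from $\alpha$ by steps between colours whose phases are at distance less than $|t|/k^2$. Call the other colours *dark*. Then $\alpha'$ is dark, and
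$$\text{every light phase is at distance at least } |t|/k^2 \text{ from every dark phase.} \tag{6}$$

Let $v$ be a marked vertex that gives the link between $\alpha$ and $\alpha'$, and put $Q=B(v,2\lambda n)$. This rectangle has $n$ rows and at least $n$ columns. Let $X$ consist of the marked vertices and a maximal $\rho$-separated subset of $B(v,3\lambda n)$. Then $|X|\le C\lambda L^{102}$, and every vertex of $B(v,3\lambda n)$ is within distance $\rho$ of $X$.

### Step 2: different colours are rarely close in the skeleton

Call a vertex *pinched* if it is within distance $w$ of two different components of the skeleton $S$. Call $S$ *regular* if, for every $y\in Q$, the pinched vertices in $B(y,r)$ form a $(C_1L^5,C_1w)$-small set. We show that, for a suitable constant $C_1$,
$$\mu_0\{F:F[X]\text{ is not regular}\}\le C\lambda^Ce^{-cL}. \tag{7}$$

For $z\in X$ within distance $\rho$ of $Q$, put $X_z=X\cap B(z,4r)$. Then $|X_z|\le CL^2$. Consider two properties of the uniform spanning tree.

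1. For all $x,x',y,y'\in X$ with $T[x,x']$ and $T[y,y']$ disjoint, the vertices of the second path within distance $2w$ of the first form a $(2\lceil L\rceil,4C_0w)$-small set.
2. For every $z$ as above, $T[X]\cap B(z,2r)\subseteq T[X_z]$.

Property 1 fails with probability at most $C|X|^4e^{-cL}$, by Lemma 3(b). If property 2 fails, the path from some $x\in X\setminus X_z$ to $T[X_z]$ has a subpath in $B(z,3r)$ of diameter at least $r-1$. All vertices of that subpath are within distance $\rho$ of $X_z$. By Lemma 3(a), property 2 fails with probability at most $C|X|^2e^{-cL}$.

Suppose $T$ has both properties and contains a skeleton $S$. Given $y\in Q$, choose $z\in X$ within distance $\rho$ of $y$. For each $i$, the intersection $S_i\cap T[X_z]$ is empty or a subtree of $T[X_z]$, so it has at most $|X_z|$ leaves. Each leaf lies on a path $T[u_i,x]$ with $x\in X\cap S_i$. The union of these paths is connected, so it contains the whole subtree.

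By property 2, $S_i\cap B(z,2r)$ is therefore covered by at most $CL^2$ paths of $S_i$ with endpoints in $X$. Apply property 1 to the at most $CL^4$ pairs of such paths with different colours, and enlarge the resulting sets by $w$. These sets cover the pinched vertices of $B(y,r)$. So $S$ is regular, and Lemma 8 gives (7).

### Step 3: vertices of uncertain colour

Take $F$ uniform in $\mathcal F_u$ and condition on a regular skeleton $S$. Let $h(x)$ be the probability that $x$ is light. By (K1), $h(x)$ is the probability that a walk from $x$ first hits $S$ at a light vertex. In particular, $h$ is harmonic off $S$.

Both $S_\alpha$ and $S_{\alpha'}$ contain connected subsets of $Q$ of diameter at least $n/(8k)$. The edges of $Q$ joining $\{h\ge\frac12\}$ to $\{h<\frac12\}$ separate these two subsets in $Q$. Take a minimal separating set of such edges. It is dual to a simple cycle, so its edges can be listed with consecutive ones on a common unit square.

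The endpoints of these edges have diameter at least $n/(8k)$. Otherwise they would lie in a rectangle of smaller diameter. The complement of that rectangle in $Q$ would be connected, would meet both subsets, and would contain no edge of the cut.

The endpoints with $h\ge\frac12$ thus form a chain of diameter at least $n/(8k)-2$. Choose $M=\lfloor cn/r\rfloor$ vertices $y_j$ on it at mutual distances at least $10r$. Each $B(y_j,r)$ contains a subchain of diameter at least $r-1$. For large $L$ we have $C_1L^5(C_1w+1)<r-1$. So by (1), this subchain has an unpinched vertex $z_j$. Make all these choices by a fixed rule depending only on $S$.

Each $z=z_j$ has $h(z)\ge\frac12$ and a neighbour $z'$ with $h(z')<\frac12$. We claim that, for a small constant $c_1$,
$$B(z,c_1w)\cap S=\emptyset,\qquad \tfrac12\le h(z)\le\tfrac78. \tag{8}$$
Suppose some $S_i$ meets $B(z,c_1w)$. By (K2), the walks from $z$ and from $z'$ each hit $S_i$ before leaving $B(z,w)$ with probability greater than $\frac12$. No other component of $S$ meets $B(z,w)$. So $h(z)$ and $h(z')$ lie strictly on the same side of $\frac12$, a contradiction. Harmonicity at $z$ now gives $1-h(z)\ge\frac14(1-h(z'))\ge\frac18$.

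### Step 4: making the boxes independent

Reveal the branches of all vertices outside $\bigcup_jB(z_j,r)$. Let $R$ be the vertex set of $S$ and these branches. Let $\mathcal G$ be the information revealed so far, which determines the colours on $R$.

Given $\mathcal G$, the rest of $F$ is a uniform forest rooted at $R$. No edge joins two different boxes $B(z_j,r)$, so their colourings are conditionally independent.

Let $\mathcal E\in\mathcal G$ be the event that $S$ is regular and that $R$ agrees with $V(S)$ in every $B(z_j,r/2)$. A branch that adds a vertex to $B(z_j,r/2)$ has a subpath in $B(z_j,r)\setminus S$ of diameter at least $r/4$. Given a regular $S$, Lemma 4 bounds the probability that this happens for some $j$ by $CMe^{-cL}$. Together with (3), (7) and Lemma 9, this gives
$$\mu_\varepsilon(\mathcal E^c)\le C\lambda^Ce^{-cL}. \tag{9}$$

By (K2), a walk from $z_j$ hits $S$ before leaving $B(z_j,r/2)$ with probability at least $1-CL^{-1/2}$. So on $\mathcal E$, (8) gives
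$$B(z_j,c_1w)\cap R=\emptyset,\qquad \tfrac1{10}\le\Pr(z_j\text{ is light}\mid\mathcal G)\le\tfrac9{10}. \tag{10}$$

### Step 5: cancellation in each box

In this step we condition on $\mathcal G$ and assume that $\mathcal E$ holds. Fix $z=z_j$ and put $Y=\sum_{x\in B(z,r)}t_{\sigma(x)}$. We prove that
$$|\mathbb Ee^{\mathrm iY}|\le1-cL^{-42}. \tag{11}$$

*Low frequencies: $r=\frac13|t|^{-1/2}$.* Here $|Y|\le9r^2|t|=1$. If $Y'$ is an independent copy of $Y$, then
$$|\mathbb Ee^{\mathrm iY}|^2=\mathbb E\cos(Y-Y')\le1-\tfrac12\operatorname{Var}Y.$$
By (6) and (10), $\operatorname{Var}t_{\sigma(z)}\ge c|t|^2$.

Let $\delta$ be a small constant and let $x\in B(z,\delta w)$. Run Wilson's algorithm from $z$ and then from $x$. By (10) and (K2), the second walk hits the branch of $z$ before $R$ with probability at least $1-C\sqrt{\delta/c_1}$. In that case $\sigma(x)=\sigma(z)$.

For small enough $\delta$, it follows that $\operatorname{Cov}(t_{\sigma(x)},t_{\sigma(y)})\ge c|t|^2$ for all $x,y\in B(z,\delta w)$. All other covariances are nonnegative by Lemma 5. Hence
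$$\operatorname{Var}Y\ge c|t|^2w^4\ge cL^{-24},$$
which gives (11).

*High frequencies: $r=L^7$.* Here $|t|\ge L^{-14}/9$. By (10), the component of $G-R$ containing $z$ is adjacent to both a light and a dark vertex of $R$. So in every outcome, some vertex of this component has a neighbour of the opposite shade. The component lies in $B(z,r)$, so some fixed $x$ in it has this property with probability at least $1/(9r^2)$.

Apply Lemma 6 at $x$. Neither the parent of $x$ nor a neighbour of the opposite shade is a descendant of $x$, so both keep their colours. Thus, with probability at least $c/r^2$, the vertex $x$ is a leaf and has both a light and a dark neighbour in $G$.

Given this event and the forest with $x$ removed, $x$ is attached to a uniformly chosen neighbour. By (6), the conditional mean of $e^{\mathrm iY}$ then has modulus at most $1-c|t|^2$. Therefore
$$|\mathbb Ee^{\mathrm iY}|\le1-c|t|^2/r^2\le1-cL^{-42}.$$

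### Step 6: conclusion

Let $\chi\ge0$ be any function of the colours of at most $2k$ fixed vertices. At least $M-2k\ge cL^{43}$ boxes contain none of these vertices. On $\mathcal E$, independence and (11) give
$$\Big|\mathbb E\big[\chi\,e^{\mathrm i\sum_xt_{\sigma(x)}}\,\big|\,\mathcal G\big]\Big|\le e^{-cL}\,\mathbb E[\chi\mid\mathcal G].$$

The constant $1$ is such a function. Also $\kappa(F)$ is a sum of such functions, because whether a given set of $k-1$ edges completes $F$ to a spanning tree depends only on the colours of their endpoints. Hence
$$|\hat\mu_\varepsilon(t)|\le e^{-cL}\mu_\varepsilon(\mathcal F_u)+\mu_\varepsilon(\mathcal E^c).$$
Now (3) and (9) give (4). This completes the proof of Theorem 7. ∎

## 6. The upper bound in (2)

Bound $|\hat\mu_\varepsilon|$ by the geometric mean of (3) and (4). Fourier inversion in $t_1,\dots,t_{k-1}$ gives
$$\mu_\varepsilon\{F:|V_i|=s_i\text{ for all }i\}\le C\lambda^Ce^{-c\omega(u)/n}\,n^{-2(k-1)}. \tag{12}$$

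Order $V$ column by column and put $q=\lfloor n^2/(8k)\rfloor$. Given a forest of type $s$, label its components so that $|V_i|=s_i$. Choose $u_i$ among the first $q$ vertices of $V_i$, and $u_i'$ among the last $q$. There are $q^{2k}$ choices.

All but at most $2q$ vertices of $V_i$ lie in the columns $K_i$. Therefore
$$s_i-2q\le n|K_i|\le s_i+k\big(2q+n\,\omega(u)\big).$$
In particular, $|u_i-u_i'|\ge n/(4k)-1\ge n/(8k)$. With $\ell=\lceil1+\omega(u)/n\rceil$, we also have $|K_i|=s_i/n+O(\ell n)$.

We claim that $u$ is a $C\ell$-marking, and that the column of each marked vertex is within $C\ell n$ of a subset sum of $s_1/n,\dots,s_k/n$. This is trivial if $m\le C\ell n$. Otherwise every $|K_i|$ exceeds $\omega(u)$, so no interval contains another, and we can order the intervals from left to right. At most $2kq/n\le n$ columns lie outside all of them. So consecutive intervals have a gap of at most $n$ or an overlap of at most $\omega(u)$, and the first interval starts within $n$ of the left side. The claim follows.

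For a given $\ell$, there are thus at most $(C\ell n^2)^{2k}$ possible markings. Summing (12) over them gives
$$\frac{q^{2k}\,\Phi_\varepsilon(s)}{n^{5\varepsilon(k-1)/4}}\le C\sum_{\ell\ge1}(\ell n^2)^{2k}\ell^Ce^{-c\ell}\,n^{-2(k-1)} .$$
Since $q\ge cn^2$, this is the upper bound in (2). ∎

## 7. The lower bound in (2)

In this section the constants $c,C$ are absolute.

### A determinant formula

Let $D$ be a finite set of unit squares, two squares being adjacent if they share a side. Let $\Delta_D$ be $4I$ minus the adjacency matrix, and put $g_D=\Delta_D^{-1}$. Then $g_D(f,f')$ is the total weight of walks in $D$ from $f$ to $f'$, where a walk with $l$ steps has weight $4^{-l-1}$.

For $\Gamma=\{f_1,\dots,f_p\}\subseteq D$, Cramer's rule gives
$$P_D(\Gamma):=\frac{\det\Delta_{D\setminus\Gamma}}{\det\Delta_D}=\prod_{j=1}^p g_{D\setminus\{f_1,\dots,f_{j-1}\}}(f_j,f_j). \tag{13}$$
Each factor is at least $1/4$ and increases with the domain. Hence, if $\Gamma_i\subseteq D_i$ for disjoint sets $D_i\subseteq D$, then
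$$P_D\Big(\bigcup_i\Gamma_i\Big)\ge\prod_iP_{D_i}(\Gamma_i). \tag{14}$$

Now let $D$ be the set of squares of $G$. Partition $V$ into connected parts $V_i$, each meeting $\partial G$. Let $\Gamma$ be the set of squares whose corners are not all in one part. No cycle in one part encloses a vertex of another, so the bounded faces of $G[V_i]$ are unit squares. Squares lying in different parts are not adjacent. Duality and the matrix-tree theorem give
$$\frac1\tau\prod_i\tau(G[V_i])=P_D(\Gamma). \tag{15}$$

### Bounded $n$

If $m\ge8k$, cut the column-by-column order into blocks of sizes $s_1,\dots,s_k$. Each block contains a full column and is connected, and $|\Gamma|\le2kn$. So $\Phi_1\ge\Phi_0\ge4^{-2kn}$.

Only finitely many grids have $m<8k$. In each of them, cutting a Hamiltonian path gives a forest of type $s$. It remains to treat $n\ge k^A$, for a large absolute constant $A$.

### One interface

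Put $b=\min(n,\lfloor m/(4k)\rfloor)$, so that $n/(8k)\le b\le n$. Let $H$ be the grid with $b$ columns and $n$ rows, and let $D'$ be its set of squares. Mark the two left corners as $u_1,u_1'$ and the two right corners as $u_2,u_2'$.

After a rotation, this is a $1$-marking with two colours in a grid whose shorter side is $b$. Let $\nu_\varepsilon$ be the corresponding measures from Section 4. Theorem 7 applies to them with absolute constants. We first show that
$$\hat\nu_\varepsilon(0)\ge e^{-Ck}. \tag{16}$$

By duality, the partitions that occur correspond to self-avoiding paths $\gamma$ in $D'$ from the bottom row to the top row. The left column of $H$ lies in $V_1$, and the right column lies in $V_2$. By (15), the $\nu_0$-mass of $\gamma$ is $P_{D'}(\gamma)$. By (13) and the loop-erasure formula [LL, Proposition 9.5.1], this is the total weight of the walks in $D'$ whose loop-erasure is $\gamma$.

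So $\hat\nu_0(0)$ is the sum, over bottom squares $f$, of the probability that a walk from $f$ leaves $D'$ through the top. Index the squares by $(x,y)$ with $0<x<b$ and $0<y<n$. By the maximum principle, this probability is at least the harmonic function
$$\sin\frac{\pi x}{b}\cdot\frac{\sinh\theta y}{\sinh\theta n},\qquad\text{where }\cosh\theta=2-\cos\frac\pi b .$$
Here $\theta\asymp1/b$. Summing over the row $y=1$ gives $\hat\nu_0(0)\ge ce^{-Cn/b}\ge e^{-Ck}$.

Given its endpoints, $\gamma$ is a loop-erased walk as in (K5). Consider the dual edges within distance $b/10$ of the centre of $D'$. Seen from such an edge, the conformal radius is of order $b$. The left and right sides each have harmonic measure at least $c$, because $n\ge b$. So $\gamma$ uses each such edge with probability at least $cb^{-3/4}$, and its expected length is at least $cb^{5/4}$.

For two colours, $\kappa(F)$ is the number of edges in the cut. Thus $\hat\nu_1(0)\ge c\,\hat\nu_0(0)$, which completes the proof of (16).

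Next we apply Fourier inversion modulo $n$. Each nonzero frequency has $|t|\ge2\pi/n$. So for every integer $a$, (4) gives
$$\nu_\varepsilon\{|V_1|\equiv a \bmod n\}\ge\frac1n\Big(\hat\nu_\varepsilon(0)-Cn\exp\big(-c(b^2/n)^{1/100}\big)\Big).$$
We have $b^2/n\ge n/(64k^2)$ and $n\ge k^A$. For large $A$, (16) shows that the right side is at least $\hat\nu_\varepsilon(0)/(2n)$.

A residue class contains at most $b$ possible values of $|V_1|$. Hence every residue class modulo $n$ contains an integer $a$ with
$$0<a<bn,\qquad \nu_\varepsilon\{|V_1|=a\}\ge e^{-Ck}n^{-2}. \tag{17}$$

### Translating the interfaces

For $1\le i<k$, put $\Sigma_i=s_1+\dots+s_i$, and choose $a_i\equiv\Sigma_i \pmod n$ satisfying (17). Place a copy of $H$ in $G$ with exactly $(\Sigma_i-a_i)/n$ columns to its left. Its columns lie strictly between $\Sigma_i/n-b$ and $\Sigma_i/n+b$. Since $s_i/n\ge2b$ for every $i$, the copies are disjoint and fit inside $G$.

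In the $i$-th copy, choose any interface with $a_i$ vertices of that copy on its left. Exactly $\Sigma_i$ vertices of $G$ lie on its left. So the $k-1$ interfaces divide $V$ into connected parts of sizes $s_1,\dots,s_k$, each meeting $\partial G$. For a forest with these parts, $\kappa(F)$ is the product of the sizes of the $k-1$ cuts.

Sum over all choices of interfaces, and use (14), (15) and (17). We obtain
$$\Phi_\varepsilon(s)\ge\prod_{i=1}^{k-1}b^{5\varepsilon/4}\,\nu_\varepsilon\{|V_1|=a_i\}\ge e^{-Ck^2}n^{(5\varepsilon/4-2)(k-1)} .$$
This proves (2), and with it Theorem 1. ∎

## 8. Proof of Corollary 2

Let $F$ be balanced, and let $U$ be a union of some but not all of its components. At least $n/k$ edges leave $U$. To see this, suppose not. Then fewer than $n/k$ rows meet both $U$ and its complement, and some column lies entirely on one side. All the other rows lie on the same side as that column. So the opposite side has fewer than $N/k$ vertices, a contradiction.

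It follows that the pairs of components joined by at least $n/k^3$ edges form a connected graph. Hence $\kappa(F)\ge(n/k^3)^{k-1}$.

We use the sampler of [CPT] with a rescaled acceptance probability. Draw a uniform spanning tree. If it contains a balanced $k$-forest $F$, output $F$ with probability $(n/k^3)^{k-1}/\kappa(F)$. Repeat until a forest is output. The forest $F$ is unique, because its deleted edges are exactly those that cut off a multiple of $N/k$ vertices.

As shown in [CPT], one round takes expected time $O(N\log N)$. A round outputs each balanced forest with the same probability $(n/k^3)^{k-1}/\tau$, so the output is uniform. By (2), a round succeeds with probability
$$(n/k^3)^{k-1}\,\Phi_0(N/k,\dots,N/k)=\Omega(n^{-(k-1)}).$$
The expected time is therefore $O(n^{k-1}N\log N)$, and $n\le\sqrt N$. ∎

## References

- [BM] M. T. Barlow and R. Masson, Exponential tail bounds for loop-erased random walk in two dimensions, *Ann. Probab.* 38 (2010), 2379–2417.
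- [BM2] M. T. Barlow and R. Masson, Spectral dimension and random walks on the two dimensional uniform spanning tree, *Comm. Math. Phys.* 305 (2011). Revised version at personal.math.ubc.ca/~barlow/preprints/ust2S.pdf.
- [BLV] C. Beneš, G. F. Lawler and F. Viklund, Scaling limit of the loop-erased random walk Green's function, *Probab. Theory Related Fields* 166 (2016). arXiv:1402.7345.
- [CLLV] M. Charikar, P. Liu, T. Liu and T.-D. Vuong, On the complexity of sampling redistricting plans. arXiv:2206.04883.
- [CPPT] S. Cannon, T. Pankow, W. Pegden and J. Tucker-Foltz, Sampling tree-weighted partitions without sampling trees. arXiv:2508.11130.
- [CPT] S. Cannon, W. Pegden and J. Tucker-Foltz, Sampling balanced forests of grids in polynomial time, STOC 2024. arXiv:2310.15152.
- [DT] R. L. Dobrushin and B. Tirozzi, The central limit theorem and the problem of equivalence of ensembles, *Comm. Math. Phys.* 54 (1977).
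- [GT] M. Gallagher and K. Tapp, Balanced spanning trees of the 2-by-N grid. arXiv:2508.10614.
- [KKW] A. Kassel, R. Kenyon and W. Wu, Random two-component spanning forests. arXiv:1203.4858.
- [La] G. F. Lawler, The probability that planar loop-erased random walk uses a given edge, *Electron. Commun. Probab.* 19 (2014). arXiv:1301.5331.
- [LL] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
- [LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
- [Sch] O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, *Israel J. Math.* 118 (2000).
- [Wi] D. B. Wilson, Generating random spanning trees more quickly than the cover time, STOC 1996.
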